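# A direct proof of the boundary Schauder estimate for nonlocal parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ros-Oton and Vivas on the Hölder regularity of $\partial_tu$ and $u/d^s$ up to the boundary for $\partial_tu-Lu=f$. Starting from the known estimates for bounded right-hand sides, we need no blow-up argument and no Liouville theorem. Finite differences remove the time variable. The stationary problem that remains is reduced to the Poisson kernel of an interval.

## 1. Introduction

Let $s\in(0,1)$ and $0<\lambda\le a\le\Lambda$, and consider

$$Lv(x)=\int_{\mathbb R^n}\big(v(x+y)+v(x-y)-2v(x)\big)\frac{a(y/|y|)}{|y|^{n+2s}}\,dy=\mathrm{p.v.}\!\int_{\mathbb R^n}\big(v(x+y)-v(x)\big)K(y)\,dy .$$

The kernel $K$ is even and homogeneous of degree $-n-2s$. As in [FR1, RV], equations are understood in the sense of distributions. For a $C^{2,\gamma}$ domain $\Omega$, we denote by $d$ a $C^{2,\gamma}(\overline\Omega)$ function that is positive in $\Omega$ and equals the distance to $\partial\Omega$ near $\partial\Omega$.

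**Theorem 1** (Ros-Oton–Vivas [RV, Theorem 1.1]). *Let $\gamma\in(0,s)$ with $\sigma:=s+\gamma\ne1$. Let $\Omega$ be a $C^{2,\gamma}$ domain and $a\in C^{1,\gamma}(S^{n-1})$. Suppose that*

$$\partial_tu-Lu=f\ \text{ in }(-1,0)\times(\Omega\cap B_1),\qquad u=0\ \text{ in }(-1,0)\times(B_1\setminus\Omega).\tag{1}$$

*Then, with the norms on the left taken over $(-\frac12,0)\times(\overline\Omega\cap B_{1/2})$,*

$$\|\partial_tu\|_{C^{\gamma/2s,\gamma}_{t,x}}+\|u/d^s\|_{C^{\sigma/2s,\sigma}_{t,x}}\le C\Big(\|u\|_{C_t^{\gamma/2s}((-1,0)\times\mathbb R^n)}+\|f\|_{C^{\gamma/2s,\gamma}_{t,x}((-1,0)\times\overline\Omega)}\Big).$$

The constant depends only on $n,s,\gamma,\lambda,\Lambda,\|a\|_{C^{1,\gamma}}$ and the $C^{2,\gamma}$ character of $\Omega$ and $d$, which is normalized in [RV]. All norms include the supremum norm. For $\sigma>1$, the second norm is

$$\|w\|_{C_t^{\sigma/2s}}+\|\nabla w\|_{C_{t,x}^{(\sigma-1)/2s,\,\sigma-1}}.$$

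**Previous work.** For bounded $f$, Fernández-Real and Ros-Oton [FR1] proved estimates of every order below $2s$. The stationary estimate of order $2s+\gamma$ is due to Ros-Oton and Serra [RS], by blow-up, and to Grubb [G1] for smooth kernels and domains. Grubb [G2] showed that the parabolic result fails for $\gamma>s$.

The only proof of Theorem 1 that I know is the one in [RV]. In addition to [FR1], it uses two new parabolic Liouville theorems and two blow-up arguments, one of each at the boundary and in the interior. It also takes from [RS] a one-dimensional Liouville theorem and the regularity of $L(d^s\ell)$ for affine $\ell$. Later work on higher orders [AR] and on moving domains [K] follows the blow-up method too.

**What is new.** Our proof has two independent parts.

1. *Time* (Section 3). The basic $C^{1/2,s}_{t,x}$ estimate, applied to second differences in time, already gives the sharp regularity of $\partial_tu$ and the sharp time regularity of $u/d^s$. This part proves more than [RV]: the domain need only be $C^{1,1}$, and no regularity of $a$, or of $f$ in $x$, is used.
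2. *Space* (Section 4). What remains is the stationary estimate. We prove it directly instead of quoting it from [RS]. One perturbation lemma, used twice, leads from an interval to a half-ball and then to a curved domain.

The only regularity estimates we quote are (T1)–(T3) below. They come from [FR1], where blow-up is used, and they are also the starting point of [RV]. All have order below $2s$. We use no result of [RV] and no higher-order result of [RS].

Several ideas are borrowed. Treating time first is classical in semigroup theory [Lu], and the difference identity in Section 3 is the one behind Marchaud's inequality. Summing harmonic replacements over dyadic scales is Wang's method [W]. The cancellation for odd kernels and the role of one-dimensional solutions were observed in [RS].

## 2. Tools

Write $x=(x',x_n)$ and $B_r^+=B_r\cap\{x_n>0\}$. In an expression $c+O(\cdot)$, the letter $c$ denotes a number independent of the point, with $|c|\le C$.

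Let $\Omega$ be $C^{1,1}$, and let $u$ solve (1) with $\|u\|_{L^\infty((-1,0)\times\mathbb R^n)}+\|f\|_{L^\infty}\le1$. Then:

* **(T1)** $\|u\|_{C^{1/2,s}_{t,x}((-1/2,0)\times B_{1/2})}\le C$ [FR1, Proposition 1.4].
* **(T2)** If $u$ is stationary and $\alpha<s$, then $\|u/d^s\|_{C^\alpha(\overline\Omega\cap B_{1/2})}\le C_\alpha$ [FR1, Theorem 1.5].
* **(T3)** If $u$ is stationary, $B_1\subset\Omega$ and $\mu<2s$, then $\|u\|_{C^\mu(B_{1/2})}\le C_\mu$ [FR1, Theorem 1.3].

The constants depend on $\Omega$ only through its $C^{1,1}$ character, so they stay bounded when $\Omega$ is magnified. By covering, $1/2$ may be replaced by any number less than $1$.

We also use four standard facts; see [FR2, Chapters 2–3].

* **(F1)** If $\ell$ is affine, then $L\ell_+^s=0$ in $\{\ell>0\}$.
* **(F2)** If $v=0$ in a ball and $|v|\le(1+|x|)^s$, then $Lv=\int v(y)K(y-\cdot)\,dy$ is bounded and Lipschitz in each smaller concentric ball. So a cutoff equal to $1$ in the ball changes a right-hand side there by a Lipschitz function.
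* **(F3)** Let $D\subset B_r$ be open and $A\ge0$. If $v$ is bounded, continuous near $\overline D$, and $Lv\ge-A$ in $D$, then $\sup v\le\sup_{D^c}v+CAr^{2s}$. (Mollify, and at a maximum point keep only the part $|y|>3r$ of the integral.)
* **(F4)** For each bounded $\phi\in C(\mathbb R^n)$ there is a bounded $h\in C(\mathbb R^n)$ with $Lh=0$ in $B_r^+$ and $h=\phi$ elsewhere.

## 3. Removing the time variable

**Proposition 2.** *Let $\Omega$ be $C^{1,1}$ and $0<\nu<\frac12$. Let $u$ solve (1) with $\|u\|_{C^\nu_t((-1,0)\times\mathbb R^n)}+\|f\|_{C^\nu_t}\le1$. Then in $Q=(-\frac34,0)\times B_{3/4}$,*

$$\|\partial_tu\|_{C^{\nu,2s\nu}_{t,x}(Q)}\le C,\qquad |u(t,x)-u(t',x)|\le C|t-t'|^{\frac12+\nu}\operatorname{dist}(x,\Omega^c)^s .$$

*Proof.* Put $\delta_\tau v(t,x)=v(t,x)-v(t-\tau,x)$.

*Step 1: localization.* Take a smooth $\zeta$ that equals $1$ on $Q$ and vanishes unless $t>-\frac78$ and $|x|<\frac78$. Extend $U=\zeta u$ by zero to $t\le-1$. Then $U=0$ outside $\Omega$, and in $(-\infty,0)\times\Omega$,

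$$(\partial_t-L)U=F:=\zeta f+u\,(\partial_t-L)\zeta-\int\big(\zeta(x+y)-\zeta(x)\big)\big(u(x+y)-u(x)\big)K(y)\,dy .$$

Since $1+s>2s$, at each time the integral is at most $C\|\zeta\|_{C^1}(\|u\|_{L^\infty}+[u]_{C^s(B_{15/16})})$.

For $\tau\le\frac1{32}$, both $u$ and $\tau^{-\nu}\delta_\tau u$ are bounded solutions with bounded right-hand sides. By (T1), both are bounded in $C^s(B_{15/16})$ for $t>-\frac{15}{16}$. Hence $|F|\le C$, and $|\delta_\tau F|\le C\tau^\nu$ for all $\tau>0$.

*Step 2: second differences.* Let $\|\cdot\|$ denote the supremum norm and $[\,\cdot\,]$ the $C^{1/2,s}_{t,x}$ seminorm on $(-\infty,0)\times\mathbb R^n$. Suppose $v=0$ outside $\Omega$ and $(\partial_t-L)v=g$ in $(-\infty,0)\times\Omega$. Then

$$[v]\le C\big(R^{-s}\|v\|+R^s\|g\|\big)\qquad(0<R\le1).\tag{2}$$

For pairs of points whose parabolic distance is at most a small multiple of $R$, this is (T1) rescaled. For the other pairs it is trivial.

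Let $\omega(\tau)=\|\delta_\tau^2U\|$. Apply (2) to $\delta_\tau^2U$ with $R^s=M\tau^{1/2}$, where $M\ge1$ and $\tau\le M^{-2}$:

$$\|\delta_\tau^3U\|\le\tau^{1/2}[\delta^2_\tau U]\le C\big(M^{-1}\omega(\tau)+M\tau^{1+\nu}\big).\tag{3}$$

Squaring $\delta_{2\tau}=2\delta_\tau-\delta_\tau^2$ gives $4\delta_\tau^2=\delta_{2\tau}^2+(4-\delta_\tau)\delta_\tau^3$. Thus $4\omega(\tau)\le\omega(2\tau)+6\|\delta_\tau^3U\|$. Fixing $M$ large in (3), we obtain

$$3\,\omega(\tau)\le\omega(2\tau)+C\tau^{1+\nu}\qquad(\tau\le M^{-2}).$$

Since $2^{1+\nu}<3$ and $\omega$ is bounded, iteration gives $\omega(\tau)\le C\tau^{1+\nu}$. Then (3) with $M=1$ gives $[\delta_\tau^2U]\le C\tau^{1/2+\nu}$ for $\tau\le1$.

*Step 3: summation.* Put $D_\tau=\tau^{-1}\delta_\tau U$, so that $D_\tau-D_{2\tau}=\delta_\tau^2U/(2\tau)$. By Step 2,

$$\|D_\tau-D_{2\tau}\|\le C\tau^\nu,\qquad[D_\tau-D_{2\tau}]\le C\tau^{\nu-1/2}\qquad(\tau\le1).$$

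Sum the first bound over the scales $2^{-j}\tau$. Sum the second over the scales $2^j\tau\le1$, using that $[U]\le C$ by (2). Since $0<\nu<\frac12$, this gives

$$\|\partial_tU-D_\tau\|\le C\tau^\nu,\qquad[D_\tau]\le C\tau^{\nu-1/2}\qquad(\tau\le1).$$

In particular $\partial_tU$ is bounded. For two points with $\tau:=|t-t'|+|x-x'|^{2s}\le1$, the two bounds give $|\partial_tU(t,x)-\partial_tU(t',x')|\le C\tau^\nu$. Finally, $\delta_\tau U=\tau D_\tau$ vanishes outside $\Omega$, so $|\delta_\tau U|\le C\tau^{1/2+\nu}\operatorname{dist}(x,\Omega^c)^s$. ∎

The next statement is proved in Section 4.

**Proposition 3.** *Let $\gamma,\Omega,a$ be as in Theorem 1. If $Lu=g$ in $\Omega\cap B_{3/4}$ and $u=0$ in $B_{3/4}\setminus\Omega$, then*

$$\|u/d^s\|_{C^\sigma(\overline\Omega\cap B_{5/8})}\le C\big(\|u\|_{L^\infty(\mathbb R^n)}+\|g\|_{C^\gamma(\Omega\cap B_{3/4})}\big).$$

**Proof of Theorem 1.** Normalize the norms on the right to sum to $1$, and put $w=u/d^s$. Proposition 2 with $\nu=\gamma/2s$ gives the estimate for $\partial_tu$, and also $[w]_{C_t^{\sigma/2s}}\le C$.

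By continuity in time, $Lu(t,\cdot)=\partial_tu-f$ in $\Omega\cap B_{3/4}$ for every $t\in(-\frac12,0)$. The right side is bounded in $C^\gamma$, so Proposition 3 gives $\|w(t,\cdot)\|_{C^\sigma}\le C$. This finishes the case $\sigma<1$.

If $\sigma>1$, we use the interpolation inequality, valid for $r\le r_0(\Omega)$,

$$\|\nabla v\|_{L^\infty(\Omega\cap B_{1/2})}\le C\big(r^{-1}\|v\|_{L^\infty(\Omega\cap B_{5/8})}+r^{\sigma-1}[\nabla v]_{C^{\sigma-1}(\Omega\cap B_{5/8})}\big).$$

With $v=w(t,\cdot)-w(t',\cdot)$ and $r=r_0|t-t'|^{1/2s}$, it gives $|\nabla w(t,x)-\nabla w(t',x)|\le C|t-t'|^{(\sigma-1)/2s}$. ∎

## 4. The stationary estimate

In this section $t$ denotes a normal coordinate. In Sections 4.1 and 4.2,

$$\rho(x)=x_n-\varphi(x'),\qquad\varphi(0)=0,\quad\nabla\varphi(0)=0,\quad\|\nabla\varphi\|_{C^{1,\gamma}(\mathbb R^{n-1})}\le\tfrac15.\tag{4}$$

When $n=1$ this means $\rho(x)=x$.

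### 4.1. A cancellation

Put $G_t(y)=(t+y_n)_+^s-t^s$ for $t\ge0$, and $m(y)=\min(1,|y|)\,|y|^{-n-2s}$.

**Lemma 4.** *Let $0<\kappa<s$. Let $H$ be odd, homogeneous of degree $1-n-2s$, and bounded by $C$ on $S^{n-1}$. Suppose that kernels $N_x(y)$, depending on a parameter $x$, satisfy*

$$|N_x-N_0|\le C|x|^\kappa m,\qquad|N_0-H\mathbf 1_{B_1}|\le C|y|^\kappa m .$$

*Then $\int G_tN_x\,dy=c+O(|x|^\kappa+t^\kappa)$.*

*Proof.* We have $|G_t|\le|y|^s$ and $|G_t-G_0|\le2\min(t,|y|)^s\le2t^\kappa|y|^{s-\kappa}$. The functions $|y|^sm$ and $|y|^{s+\kappa}m$ are integrable. So $N_x-N_0$ contributes $O(|x|^\kappa)$, and $N_0-H\mathbf 1_{B_1}$ contributes $c+O(t^\kappa)$.

Since $H$ is odd, polar coordinates give

$$\int_{B_1}G_tH\,dy=\int_{\{\theta_n>0\}}H(\theta)\,\theta_n^s\,\Phi(t/\theta_n)\,d\theta,\qquad\Phi(t)=\int_0^1\frac{(t+r)^s-(t-r)_+^s}{r^{2s}}\,dr .$$

The function $\Phi$ is bounded and continuous on $[0,\infty)$, because the numerator lies between $0$ and $(2r)^s$.

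For $t>0$, let $S(r)=(t+r)^s+(t-r)_+^s-2t^s$. Then $|S(r)|\le2r^s$, and $\int_0^\infty S(r)r^{-1-2s}dr=0$ by (F1). Integrating by parts,

$$\Phi'(t)=\int_0^1S'(r)\,r^{-2s}dr=S(1)-2s\int_1^\infty S(r)\,r^{-1-2s}dr=O(1).$$

Hence $|\Phi(t)-\Phi(0)|\le Ct^\kappa$. The lemma follows, since $\theta_n^{s-\kappa}\le1$. ∎

**Corollary 5.**

*(a) If $\|W\|_{C^2(\mathbb R^n)}\le C$, then $L\big((x_n)_+^sW\big)=c+O(|x|^\gamma)$ in $B_1^+$.*

*(b) $L\rho_+^s=c+O(|x|^\gamma)$ in $B_1\cap\{\rho>0\}$.*

*Proof.* (a) By (F1), the left side equals $x_n^sLW(x)+\int G_{x_n}N_x\,dy$, where $N_x=(W(x+y)-W(x))K(y)$. Apply Lemma 4 with $\kappa=\gamma$ and $H=(\nabla W(0)\cdot y)K(y)$.

(b) For $n=1$ this is (F1). For $n\ge2$, put

$$t=\rho(x),\qquad A_x=\nabla\varphi(x')\cdot y',\qquad E_x=\varphi(x'+y')-\varphi(x')-A_x,$$

so that $\rho(x+y)=t+y_n-A_x-E_x$. By (F1), in computing $L\rho_+^s(x)$ we may subtract the corresponding integral for the function $y\mapsto(t+y_n-A_x)_+^s$.

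Take both principal values over $\{|y'|>\varepsilon\}$. Shift $y_n$ by $A_x+E_x$ in the first integral and by $A_x$ in the second. This gives

$$L\rho_+^s(x)=\int G_tN_x\,dy,\qquad N_x(y)=E_x\int_0^1\partial_nK(y',y_n+A_x+\theta E_x)\,d\theta .$$

The arguments of $\partial_nK$ lie on the segment $\{y+\xi e_n:|\xi|\le C|y'|\}$, whose points have norm comparable to $|y|$. On this segment $|\partial_nK|\le C|y|^{-n-2s-1}$ and $[\partial_nK]_{C^\gamma}\le C|y|^{-n-2s-1-\gamma}$.

Let $\varphi_2$ be the quadratic Taylor polynomial of $\varphi$ at $0$. By (4),

$$|E_x|\le C|y|\min(1,|y|),\qquad|E_x-E_0|\le C|x|^\gamma|y|\min(1,|y|),$$

$$|A_x|+|E_x-E_0|\le C|x||y|,\qquad E_0=\varphi_2(y')+O(|y|^{2+\gamma}).$$

So Lemma 4 applies with $\kappa=\gamma$ and $H=\varphi_2(y')\,\partial_nK(y)$. Since $t\le2|x|$, we obtain (b). ∎

### 4.2. The perturbation lemma

We say that $L$ has **property $P(\alpha)$** if the following holds. Whenever $h\in C(\mathbb R^n)$ satisfies $|h|\le1$, $Lh=0$ in $B_1^+$ and $h=0$ in $B_1\setminus B_1^+$, there are $q,p$ with $|q|+|p|\le C$ and

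$$|h-(x_n)_+^s(q+p\cdot x)|\le C|x|^{2s+\alpha}\quad\text{in }B_1 .$$

**Lemma 6.** *Let $0<\kappa<\alpha\le s$ with $s+\kappa\neq1$, and assume $P(\alpha)$. Let $v\in C(\mathbb R^n)$ satisfy*

$$|v|\le C\rho_+^s\min(1,|x|^\kappa)\ \text{ in }\mathbb R^n,\qquad Lv=c+O(|x|^\kappa)\ \text{ in }B_{1/4}\cap\{\rho>0\}.$$

*Then $|v-(x_n)_+^s\,p\cdot x|\le C|x|^{2s+\kappa}$ in $B_1$, for some $p$ with $|p|\le C$.*

*Proof.* Put $\beta=2s+\kappa$. Cut $v$ off outside $B_1$, and subtract a suitable multiple of a bump function supported outside $B_1$. By (F2), we may thus assume that $v$ is bounded and $c=0$. The values in $B_1$ are unchanged, and $|v|\le C|x|^{s+\kappa}$ everywhere.

*Step 1: harmonic replacement.* Let $r\le\frac14$. In $B_{2r}$ we have $|\varphi|\le Cr^2$, hence $|v|\le C_1r^\kappa(x_n)_+^s+C_1r^\beta$. Put

$$\phi=\operatorname{sgn}(v)\,(|v|-C_1r^\beta)_+ .$$

Then $|\phi|\le C_1r^\kappa(x_n)_+^s$ in $B_{2r}$. By (F4), let $h_r$ solve $Lh_r=0$ in $B_r^+$ with $h_r=\phi$ elsewhere. It vanishes in $B_r\setminus B_r^+$. We claim that

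$$\|v-h_r\|_{L^\infty(\mathbb R^n)}\le Cr^\beta.\tag{5}$$

Let $b=Ar^\kappa(x_n)_+^s$ in $B_{2r}$ and $b=|\phi|$ elsewhere, where $A\ge C_1$. For $x\in B_r^+$, (F1) and $\kappa<s$ give

$$Lb(x)=\int_{|y|>2r}\big(|\phi(y)|-Ar^\kappa(y_n)_+^s\big)K(y-x)\,dy\le(C-A/C)\,r^{\kappa-s}\le0$$

for a large fixed $A$. Hence $|h_r|\le b$ by (F3).

In $B_r^+\cap\{\rho\le0\}$ we have $v=0$ and $x_n\le Cr^2$, so $|v-h_r|\le b\le Cr^\beta$ there. Outside $B_r^+$ we have $|v-h_r|\le C_1r^\beta$. In the remaining open set $B_r^+\cap\{\rho>0\}$ we have $|L(v-h_r)|\le Cr^\kappa$. Now (F3) gives (5).

*Step 2: summation.* For $r=\frac14,\frac18,\dots$ put $g_r=h_r-h_{2r}$, with $h_{1/2}:=0$. By (5), $v=\sum g_r$ and $|g_r|\le Cr^\beta$. Property $P(\alpha)$, rescaled to $B_r$, gives $|q_r|\le Cr^{\beta-s}$ and $|p_r|\le Cr^{\beta-s-1}$ such that

$$e_r:=g_r-(x_n)_+^s(q_r+p_r\cdot x)$$

satisfies $|e_r|\le Cr^\beta(|x|/r)^{2s+\alpha}$ in $B_r$.

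If $\beta>s+1$, set $\mu_-=s+1$ and $\mu_+=2s+\alpha$. If $\beta<s+1$, replace $p_r$ by $0$, and set $\mu_-=s$ and $\mu_+=\min(s+1,2s+\alpha)$. In both cases $q=\sum q_r$ and $p=\sum p_r$ converge, $\mu_-<\beta<\mu_+$, and

$$|e_r(x)|\le Cr^\beta\min\{(|x|/r)^{\mu_+},(|x|/r)^{\mu_-}\}.$$

Summing the two geometric series gives $|v-(x_n)_+^s(q+p\cdot x)|\le C|x|^\beta$. Finally $q=0$, because $v=O(|x|^{s+\kappa})$. ∎

### 4.3. Harmonic functions in a half-ball

**Lemma 7.** *$P(\alpha)$ holds whenever $\max(0,2s-1)<\alpha<s$ and $s+\alpha\ne1$.*

*Proof.* *Step 1: dimension one.* Let $L_1$ be the operator on $\mathbb R$ with kernel $|y|^{-1-2s}$. For $h$ as in the definition of $P$, M. Riesz's Poisson formula [La, Chapter I] reads

$$h(t)=\frac{\sin\pi s}{\pi}\,t^s(1-t)^s\int_{|y|\ge1}\frac{h(y)\,dy}{|y|^s\,|y-1|^s\,|y-t|},\qquad0<t<1 .$$

Thus $h/t^s$ is bounded in $C^2([0,\frac12])$, and $L_1$ has property $P(s)$. From now on let $n\ge2$.

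*Step 2: tangential derivatives.* Suppose $h$ is locally $C^\mu$ in $x'$ inside $B_1$, where $\mu\le1$. By (T1), this holds for $\mu=s$. Let $\eta\in C_c^\infty(B_1)$ equal $1$ on $B_R$, with $R<1$ arbitrary. For small $e$ with $e_n=0$, consider

$$h_e=|e|^{-\mu}\big((\eta h)(\cdot+e)-\eta h\big).$$

These functions are uniformly bounded and vanish for $x_n\le0$. By (F2), $Lh_e$ is uniformly bounded in each half-ball smaller than $B_R^+$. So (T1) bounds $h_e$ locally in $C^s(B_R)$.

By the standard lemma on difference quotients [CC, Lemma 5.6], $\mu$ improves to $\min(1,\mu+s/2)$, where exponent $1$ means Lipschitz. After finitely many steps $\mu=1$, and then (T2) bounds $h_e/x_n^s$ in $C^\alpha(B_{3/4}^+)$.

Now fix $\eta\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$. Using (T2) also for $h$, and reflecting evenly in $x_n$, we can write

$$\eta h=(x_n)_+^s\,w,\qquad\|w\|_{C^\alpha(\mathbb R^n)}+\|\nabla_{x'}w\|_{C^\alpha(\mathbb R^n)}\le C.\tag{6}$$

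*Step 3: the normal direction.* Let $L_1$ act in the variable $x_n$. On smooth functions,

$$L=c_KL_1+T,\qquad c_K=\int_{\mathbb R^{n-1}}K(y',1)\,dy',\qquad Tv(x)=\mathrm{p.v.}\!\int\big(v(x+y)-v(x+y_ne_n)\big)K(y)\,dy .$$

By (6) and $1+\alpha>2s$, the function $T(\eta h)$ is well defined and continuous. By mollification, the identity holds for $\eta h$ in the sense of distributions. By (F2), $L(\eta h)$ is Lipschitz in $B_{1/3}^+$.

Test the identity with products $\chi_1(x')\chi_2(x_n)$ and let $\chi_1$ concentrate at $0$. We find that $\psi(t)=(\eta h)(te_n)$ solves

$$c_KL_1\psi(t)=c+O(t)-T(\eta h)(te_n),\qquad0<t<\tfrac14 .$$

Put $N_t(y)=\big(w(y',t+y_n)-w(0,t+y_n)\big)K(y)$. Then

$$T(\eta h)(te_n)=\int G_tN_t\,dy+t^s\,Tw(te_n).$$

By (6), $Tw$ is bounded, and Lemma 4 applies with $\kappa=\alpha$ and $H=(\nabla_{x'}w(0)\cdot y')K(y)$. Hence $L_1\psi=c+O(t^\alpha)$.

By Step 1, we may apply Lemma 6 in dimension one to $\psi-w(0)t_+^s$, with $\kappa=\alpha$. It gives

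$$\psi(t)=t_+^s\big(w(0)+p_nt\big)+O(|t|^{2s+\alpha}).$$

On the other hand, (6) gives

$$(\eta h)(x)-\psi(x_n)=(x_n)_+^s\,\nabla_{x'}w(0)\cdot x'+O(|x|^{s+1+\alpha}).$$

Adding the two expansions proves the required bound in $B_{1/2}$. In $B_1\setminus B_{1/2}$ it is trivial. ∎

### 4.4. Proof of Proposition 3

Normalize the norms on the right to sum to $1$. Away from $\partial\Omega$ the estimate is (T3), since $\sigma<2s$.

*Step 1: coordinates.* Near a boundary point, make a rigid motion and a fixed dilation. We may then assume that the hypotheses hold in $B_4$, and that $\Omega=\{\rho>0\}$ there, with $\rho$ as in (4) and $\|\nabla\varphi\|_{C^{1,\gamma}}\le\frac1{10}$.

The quotient $d/\rho=\int_0^1\partial_nd(x-\theta\rho(x)e_n)\,d\theta$ is positive and $C^{1,\gamma}$, and $\sigma<1+\gamma$. So it suffices to estimate $w=u/\rho^s$ near $0$.

Multiply $u$ by a cutoff supported in $B_3$ and equal to $1$ on $B_2$. By (T2) and (F2), we now have $u=\rho_+^sw$ in $\mathbb R^n$, with $w$ bounded in $C^\gamma(\{\rho\ge0\})$ and $Lu$ bounded in $C^\gamma(\Omega\cap B_1)$.

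*Step 2: interior balls.* We claim that

$$\|w\|_{C^\sigma(B_{r/8}(z+re_n))}\le C\qquad\text{for }z\in\partial\Omega\cap B_{1/2},\quad0<r\le\tfrac1{10}.\tag{7}$$

Translate $z$ to $0$ and apply the shear $x_n\mapsto x_n-\nabla\varphi(z')\cdot x'$. This preserves the values of $\rho$, the vector $e_n$ and the class of operators, and it stretches lengths by a factor at most $1.1$. In the new coordinates (4) holds, and it suffices to estimate $w$ on $B_{r/4}(re_n)$.

Choose $\alpha>\gamma$ as in Lemma 7, and let $q=w(0)$. By Corollary 5(b), Lemma 6 applies to $u-q\rho_+^s$ with $\kappa=\gamma$, and gives a vector $p$. With a cutoff $\eta$ equal to $1$ on $B_1$, put

$$V=u-q\rho_+^s-(x_n)_+^s\,\eta\;p\cdot x .$$

Then $|V|\le C|x|^{2s+\gamma}$ in $\mathbb R^n$. By Corollary 5, $LV=c+O(r^\gamma)$ in the ball $B=B_{r/2}(re_n)$.

In $B$, the gradient of $L(V\mathbf 1_{B_{2r}^c})$ is at most $C\int_{|y|>2r}|y|^{\gamma-n-1}dy\le Cr^{\gamma-1}$. Therefore $L(V\mathbf 1_{B_{2r}})=c_r+O(r^\gamma)$ in $B$, for some number $c_r$. Testing against a standard bump function $\chi$ in $B$ with integral $1$ gives

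$$|c_r|\le\|V\|_{L^\infty(B_{2r})}\|L\chi\|_{L^1}+Cr^\gamma\le Cr^\gamma .$$

Write $\|F\|_*=\|F(r\,\cdot)\|_{C^\sigma(B_{1/4}(e_n))}$. By (T3), applied to $V\mathbf 1_{B_{2r}}$, we get $\|V\|_*\le Cr^{2s+\gamma}$. On $B$ we have

$$w-q-p\cdot x=\rho^{-s}V+\big((x_n/\rho)^s-1\big)\,p\cdot x .$$

Moreover $\rho(rx)/r=x_n+O(r)$ in $C^2(B_{1/4}(e_n))$. Hence $\|w-q-p\cdot x\|_*\le C(r^\sigma+r^2)\le Cr^\sigma$, which proves (7).

*Step 3: chaining.* Let $(F,\mu)=(w,\sigma)$ if $\sigma<1$, and $(F,\mu)=(\nabla w,\sigma-1)$ if $\sigma>1$. Take $x,y\in\Omega$ in a small fixed ball about $0$, and let $\varepsilon=|x-y|$. Put $x^k=x+10\varepsilon(0.9)^ke_n$, and define $y^k$ in the same way.

Each of the pairs $(x^0,y^0)$, $(x^k,x^{k+1})$, $(y^k,y^{k+1})$ lies in the ball of (7) centered at its first point. Therefore

$$|F(x)-F(y)|\le C\sum_{k\ge0}\big(\varepsilon(0.9)^k\big)^\mu\le C\varepsilon^\mu .$$

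Since (7) also bounds $|w|$ and $|F|$, this proves Proposition 3 and completes the proof of Theorem 1. ∎

## References

[AR] N. Abatangelo, X. Ros-Oton, *Obstacle problems for integro-differential operators: higher regularity of free boundaries*, Adv. Math. 360 (2020); arXiv:1909.10339.

[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS Colloquium Publications 43, 1995.

[FR1] X. Fernández-Real, X. Ros-Oton, *Regularity theory for general stable operators: parabolic equations*, J. Funct. Anal. 272 (2017), 4165–4221.

[FR2] X. Fernández-Real, X. Ros-Oton, *Integro-Differential Elliptic Equations*, Birkhäuser, 2024; arXiv:2411.12455.

[G1] G. Grubb, *Local and nonlocal boundary conditions for μ-transmission and fractional elliptic pseudodifferential operators*, Anal. PDE 7 (2014), 1649–1682.

[G2] G. Grubb, *Limited regularity of solutions to fractional heat and Schrödinger equations*, Discrete Contin. Dyn. Syst. 39 (2019); arXiv:1806.10021.

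[K] T. Kukuljan, *$C^{2,\alpha}$ regularity of free boundaries in parabolic non-local obstacle problems*, arXiv:2203.04055.

[La] N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.

[Lu] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

[RS] X. Ros-Oton, J. Serra, *Boundary regularity for fully nonlinear integro-differential equations*, Duke Math. J. 165 (2016), 2079–2154.

[RV] X. Ros-Oton, H. Vivas, *Higher-order boundary regularity estimates for nonlocal parabolic equations*, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1711.02075.

[W] X.-J. Wang, *Schauder estimates for elliptic and parabolic equations*, Chinese Ann. Math. Ser. B 27 (2006), 637–642.
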